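# Beyond Greed: Optimal Maximization for Every Stable Convex Class of Approximately Submodular Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Relaxations of submodularity have so far been analyzed one at a time, usually through the greedy algorithm and often without a matching lower bound. We characterize the optimal approximation ratio for all relaxations that satisfy simple closure conditions, under either a cardinality constraint or a partition constraint. To a class $\mathcal F$ of monotone functions we attach a number $\rho(\mathcal F)$, its first-order gap. If $\mathcal F$ is convex, polynomially many value queries suffice for ratio $\rho(\mathcal F)-\epsilon$. If $\mathcal F$ also contains all nearly modular functions, ratio $\rho(\mathcal F)+\epsilon$ requires $2^{\Omega(n)}$ queries.

For a cardinality constraint $k$, one explicit algorithm, which is not told the class, is optimal for every such class that has positive DR ratio and is closed under conditioning. It runs in time $n^{O(\log^3(2n/k))}$, which is polynomial for $k=\Omega(n)$. We also evaluate the gap for submodularity ratio $\gamma$ and generalized curvature $\alpha$. It equals $\alpha(1-e^{-\gamma})+(1-\alpha)\gamma$, is attained in polynomial time, and strictly exceeds the greedy guarantee for $0<\alpha<1$.

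## 1 Introduction

The greedy algorithm maximizes a monotone submodular function under a cardinality constraint to within $1-1/e$ [15], and no algorithm does better with polynomially many value queries [14]. Many objectives in data science are not submodular, because their elements can complement one another. A large literature shows that greedy keeps a guarantee when the departure from submodularity is bounded. It is much less often known whether that guarantee is the best possible.

All objectives $h:2^V\to\mathbb R$ in this paper are monotone, with $h(\emptyset)=0$ and $n=|V|$. Write $h(T|S)=h(S\cup T)-h(S)$, and call $h(v|S)$, for $v\notin S$, a *gain*. Three common relaxations require the following for all $A\subseteq B$ and $v\notin B$:

- *submodularity ratio* at least $\gamma$ [4]: $\sum_{u\in B\setminus A}h(u|A)\ge\gamma\,h(B|A)$;
- *DR ratio* at least $\beta$ [12]: $h(v|A)\ge\beta\,h(v|B)$, which implies submodularity ratio at least $\beta$;
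- *generalized curvature* at most $\alpha$ [2]: $h(v|B)\ge(1-\alpha)h(v|A)$.

Bai and Bilmes [1] study BP functions, the sums $f+g$ of a monotone submodular and a monotone supermodular function. They bound the greedy ratio in terms of the curvatures $\kappa_f$ and $\kappa^g$ of the two terms.

We treat such classes together. For a class $\mathcal F$ of functions on finite ground sets, containing a nonzero function, consider

$$\text{Problem 1.}\qquad \max_{X\in\mathcal C}h(X),\qquad h\in\mathcal F\text{ given by a value oracle.}$$

The optimum is denoted OPT. A *cardinality constraint* allows any set of at most $k\le n$ elements. A *partition constraint* divides $V$ into $k$ nonempty blocks and allows at most one element of each. In both cases $k$ is the *rank*. Under a cardinality constraint, "blocks" means the singletons of $V$.

We call $\mathcal F$ **convex** if it has three properties.

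1. It is closed under nonnegative linear combinations.
2. If $h\in\mathcal F$ is defined on $V$ and $\sigma:V\to W$ is injective, then $S\mapsto h(\sigma^{-1}(S))$ is in $\mathcal F$. That is, we may rename elements and add useless ones.
3. For some $\gamma>0$, all members have submodularity ratio at least $\gamma$.

We call $\mathcal F$ **stable**, with constant $c\in(0,1)$, if it contains every function whose gains all lie in $[1-c,1]$. It is **closed under conditioning** if $h\in\mathcal F$ implies that $h(\cdot|G)$, on $V\setminus G$, is in $\mathcal F$.

Our main result (Corollary 4.2) is that every stable convex class has a sharp approximation threshold, equal to the *first-order gap* $\rho(\mathcal F)$ of Definition 3.1. Informally, the gap is the worst ratio that results from hiding a good solution among elements with the same average gains. For these classes, that is the only source of oracle hardness, and $2^{o(n)}$ queries are no more useful than polynomially many.

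| class | constraint | guarantee | resources | hardness |
|---|---|---|---|---|
| any stable convex class | cardinality or partition | $\rho-\epsilon$ | polynomially many queries | $\rho+\epsilon$ |
| the same, with DR ratio $\ge\beta$ and closed under conditioning | cardinality | $\rho-\epsilon$, one algorithm for all classes | time $n^{O(\log^3(2n/k))}$ | $\rho+\epsilon$ |
| submodularity ratio $\gamma$, curvature $\alpha$ | cardinality | $\rho-\epsilon$, with $\rho=\alpha(1-e^{-\gamma})+(1-\alpha)\gamma$ | polynomial time | $\rho+\epsilon$ |

*Table 1: Guarantees and hardness. Reaching the ratio in the last column takes $2^{\Omega(n)}$ queries.*

### 1.1 Applications

**Parameterized relaxations.** Submodularity ratio $\gamma\in(0,1)$ and DR ratio $\beta\in(0,1)$ each define a stable convex class. Such a class stays stable and convex if we add a curvature bound $\alpha>0$, or an upper submodularity ratio greater than 1 in the sense of [18]. The reason is that each condition is a family of homogeneous linear inequalities, is unaffected by useless elements, and holds when all gains are nearly equal. These classes are also closed under conditioning. They model feature selection [4] and experimental design [2].

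**Selection with complementarity.** BP functions with curvatures at most $\kappa_f$ and $\kappa^g<1$ form a convex class that is closed under conditioning. They have DR ratio at least $1-\kappa^g$ and generalized curvature at most $\kappa_f$ [1, Lemma C.1]. All our algorithms apply to them, with an oracle for the sum alone.

### 1.2 Approach, and Related Studies

The query-efficient algorithm keeps an estimate of the optimal set. By the minimax theorem, either some fixed distribution on feasible sets is good, or some query tends to improve the estimate, or the class contains an instance that hides its solution. The last case is excluded by the definition of $\rho$, and a regret bound limits how often the second can occur. The class-independent algorithm replaces minimax by a regularity lemma for set functions.

**Symmetry gap.** Vondrák [20], building on [5], showed that symmetric submodular instances yield exponential lower bounds, and gave optimal algorithms for symmetric instances. Our hardness proof follows his scheme of copying elements and flattening the function on balanced sets. We replace symmetry by approximate equality of average gains, and we keep the construction inside an arbitrary stable convex class. Our algorithms supply a converse for all instances in the class.

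**Universal algorithms.** The model for our statements is Raghavendra's theorem for constraint satisfaction [16], which is conditional on the Unique Games Conjecture. We use online gradient descent [22]. Choosing each exploration step by a minimax argument is an idea from [7, 13]. Our potential argument is in the tradition of regularity lemmas and multicalibration [8, 11, 19].

**Submodularity ratio and curvature.** Bian et al. [2] proved the greedy bound $\frac1\alpha(1-e^{-\alpha\gamma})$. The cardinality bound of [1] is this expression at $\alpha=\kappa_f$ and $\gamma=1-\kappa^g$. Optimal ratios were known on the boundary: $1-e^{-\gamma}$ for $\alpha=1$ [4, 10], $1-\alpha/e$ for $\gamma=1$ [17], and $\gamma$ for $\alpha=0$ [1, 17]. We know of no earlier tight bound in the interior. Our algorithm there is the distorted greedy method of [6, 10, 17].

**Matroid constraints.** With only a submodularity ratio, greedy has no constant guarantee even over partition matroids [21]. Constant guarantees were given in [3] and improved in [9]. Corollary 4.2 identifies the optimal ratio for partition constraints with a first-order gap, which we do not evaluate.

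**Discussion.** The results have three limits. First, the algorithm for arbitrary convex classes is efficient in queries, but we do not bound its running time. Second, we do not treat general matroids. Third, the submodular and BP classes are not stable, so for them our lower bound applies only after an arbitrarily small perturbation of the gains.

## 2 Approximation Algorithms for Approximately Submodular Maximization

Fix $\epsilon,\eta\in(0,1)$, with $1/\epsilon\ge4$ an integer. Under a cardinality constraint, we use exhaustive search when $k$ is below a constant depending on the parameters. For $s\in[0,1]^V$, let $R_s$ contain each $v$ independently with probability $s_v$. Put $H(s)=\mathbb E\,h(R_s)$, so that $\partial_vH(s)=\mathbb E\,h(v|R_s\setminus v)$.

**CertGrad (Alg. 1).** Let $J$ be the set of pairs $(B,z)$, where $B$ is a block and $z\subseteq B$ has at most one element. Then $|J|\le2n$. Encode $O\in\mathcal C$ by $y(O)\in\{0,1\}^J$, where $y_{(B,z)}(O)=1$ exactly when $O\cap B=z$. Put

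$$\Lambda=\frac{32n^3}{\gamma\epsilon\eta},\qquad \tau=\frac{\epsilon\gamma}{n\Lambda}.$$

An *$r$-certificate at* $x\in[0,1]^J$ is a pair of distributions: $p$ on $\mathcal C$, and $q$ on triples $(i,T,b)$ with $i\in J$, $T\subseteq V$ and $b=\pm1$. They must satisfy

$$\mathbb E_{S\sim p}\,h(S)+\Lambda\,\mathbb E_{(i,T,b)\sim q}\big[b\,h(T)\,(y_i(O)-x_i)\big]\ge r\,h(O)\tag{1}$$

for every $h\in\mathcal F$ on $V$ with $h(V)=1$ and every optimal set $O$ of $h$. A certificate depends on the class but not on the input function, so choosing one costs no queries.

> **Algorithm 1: CertGrad**
> 1. If $h(V)=0$, return $\emptyset$. Otherwise rescale so that $h(V)=1$, and set $x=0$.
> 2. Repeat $\lceil2n/\tau^2\rceil$ times:
>    - Take an $r$-certificate $(p,q)$ at $x$. Draw $S\sim p$ and $(i,T,b)\sim q$.
>    - Replace $x_i$ by $x_i+\tau b\,h(T)$, clipped to $[0,1]$.
> 3. Return the best set $S$ drawn.

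**SplitMerge (Alg. 2).** This algorithm is for a cardinality constraint. It knows only $\epsilon$, $\eta$ and a lower bound $\beta>0$ on the DR ratio. Put

$$\delta=\frac{\epsilon\beta}4,\quad \theta=\frac{\epsilon\beta\delta}6,\quad \xi=\eta\epsilon\beta\delta,\quad \Gamma=\ln\Big(1+\frac nk\Big),\quad m=\Big\lceil\frac{2\Gamma}{\xi^2\theta^2}\Big\rceil .$$

A *grid vector* for a partition is a vector that is constant on each part, with entries in $[0,1]$ that are multiples of $\xi/(8n)$.

> **Algorithm 2: SplitMerge**
> 1. Run greedy for $k_1=\lceil\delta k\rceil$ steps, obtaining $G$. Let $h'=h(\cdot|G)$ on $V'=V\setminus G$.
> 2. Starting from the one-part partition of $V'$, try every sequence of at most $m^2$ moves. A move has three steps:
>    - Choose a grid vector $s$ and estimate every $\partial_vH'(s)$ by sampling.
>    - Choose a part and a threshold, and split the part by comparing the estimates with the threshold.
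>    - If there are now $m+1$ parts, choose two and merge them.
> 3. For each partition reached and each grid vector with $\sum_vs_v\le k-k_1$, round the vector to a set $S$ of size at most $k-k_1$, using Lemma 3.2.
> 4. Return the best set $G\cup S$.

## 3 Analysis of Approximation Algorithms

### 3.1 The First-Order Gap

A *typed instance* $I$ consists of a function $h$, a constraint $\mathcal C$, a set $O\in\mathcal C$ with $h(O)>0$, and an assignment of a *type* to each block. All blocks of type $j$ are identified with a common set $P_j$. The *label* of a block $B$ is $O\cap B$, viewed as a subset of $P_j$.

A *profile* $\nu$ gives each type $j$ a distribution $\nu_j$ on subsets of $P_j$. The random set $R_\nu$ is formed by drawing from $\nu_j$ independently in each block of type $j$. The profile is *feasible* if $\mathbb E|R_\nu|\le k$ (cardinality constraint), or if $R_\nu\in\mathcal C$ always (partition constraint).

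For $T\subseteq P_j$, let $T_B$ be its copy in block $B$. For each label $z$ occurring in type $j$, define

$$a_{j,z}(T,\nu)=\text{the average of }\ \mathbb E\,h(T_B\,|\,R_\nu\setminus B)\ \text{ over blocks }B\text{ of type }j\text{ and label }z.$$

**Definition 3.1.** The *value* and *leak* of $I$ are

$$\operatorname{val}(I)=\max_{\nu\text{ feasible}}\frac{\mathbb E\,h(R_\nu)}{h(O)},\qquad \operatorname{leak}(I)=\frac{k}{h(O)}\max_{j,z,z',T,\nu}\big|a_{j,z}(T,\nu)-a_{j,z'}(T,\nu)\big|.$$

The second maximum is over all profiles, feasible or not. For a fixed kind of constraint, let $\rho_\eta(\mathcal F)$ be the infimum of $\operatorname{val}(I)$ over typed instances with $h\in\mathcal F$ and $\operatorname{leak}(I)\le\eta$. The *first-order gap* is

$$\rho(\mathcal F)=\lim_{\eta\downarrow0}\rho_\eta(\mathcal F).$$

The limit exists because $\rho_\eta$ is nonincreasing in $\eta$. Taking singleton blocks, $k=n$ and $O=V$ shows that $\rho_\eta\le1$.

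Under a cardinality constraint the definition is simple. Types partition $V$, and a profile is a vector $s$ that is constant on types. A small leak says that, within each type, elements inside and outside $O$ have nearly the same average $\partial_vH(s)$. For example, the orbits of a symmetry group of $h$ give leak zero.

We need one rounding lemma.

**Lemma 3.2.** *Let $h$ have submodularity ratio at least $\gamma$, let $k\ge k_0(\epsilon,\gamma)$, and let $s\in[0,1]^V$ satisfy $\sum_vs_v\le k$. Draw $R=R_{(1-\epsilon^{1/\gamma})s}$. Put $S=R$ if $|R|\le k$, and $S=\emptyset$ otherwise. Then*

$$\mathbb E\,h(S)\ge(1-\epsilon)H(s)-\epsilon\,\mathrm{OPT}.$$

*In particular, $(1-2\epsilon)H(s)\le\mathrm{OPT}$.*

*Proof.* See Appendix A. ∎

### 3.2 Theoretical Guarantees for CertGrad

**Lemma 3.3.** *Let $\mathcal F$ be convex, and let $\mathcal C$ be a partition constraint or a cardinality constraint with $k\ge k_0$. For $r=(1-3\epsilon)\rho_\eta(\mathcal F)$, an $r$-certificate exists at every $x\in[0,1]^J$.*

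*Proof.* See Appendix B. ∎

**Theorem 3.4 (Guarantee for every convex class).** *In the setting of Lemma 3.3, CertGrad makes $O(n^9)$ queries and returns $\hat X\in\mathcal C$ with*

$$\mathbb E\,h(\hat X)\ge(\rho_\eta(\mathcal F)-4\epsilon)\,\mathrm{OPT}.$$

*Proof.* Let $O$ be optimal and $y=y(O)$. Every singleton is feasible, so $1=h(V)\le n\,h(O)/\gamma$. Clipping does not increase the distance to $y$, and $0\le h(T)\le1$. Hence each round decreases $\|x-y\|^2$ by at least

$$2\tau\,b\,h(T)(y_i-x_i)-\tau^2.$$

Initially $\|x-y\|^2\le2n$. So in every run, the average of $b\,h(T)(y_i-x_i)$ over the rounds is at most $\tau$.

Apply (1) in each round, conditionally on the past, and average. The expected average of $h(S)$ is at least $r\,h(O)-\Lambda\tau$. Finally, $\Lambda\tau=\epsilon\gamma/n\le\epsilon\,h(O)$, and the number of rounds is $O(n^3\Lambda^2)=O(n^9)$. ∎

### 3.3 Theoretical Guarantees for SplitMerge

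**Theorem 3.5 (One algorithm for all classes).** *For fixed $\beta,\epsilon,\eta$, SplitMerge runs in time $n^{O(\log^3(2n/k))}$. Let $\mathcal F$ be any class that is closed under conditioning and whose members have DR ratio at least $\beta$. For every $h\in\mathcal F$, the output satisfies*

$$\mathbb E\,h(\hat X)\ge(\rho_\eta(\mathcal F)-6\epsilon)\,\mathrm{OPT}.$$

*Proof.* See Appendix C. ∎

### 3.4 Submodularity Ratio and Generalized Curvature

**Theorem 3.6.** *Let $0<\gamma<1$ and $0<\alpha\le1$. Under a cardinality constraint, the class with submodularity ratio at least $\gamma$ and generalized curvature at most $\alpha$ has first-order gap*

$$\rho^*=\alpha(1-e^{-\gamma})+(1-\alpha)\gamma .$$

*So does its subclass with DR ratio at least $\gamma$. Ratio $\rho^*-\epsilon$ is achievable in randomized polynomial time.*

*Proof.* See Appendix D. ∎

We note three consequences.

1. The greedy bound equals $\int_0^\gamma e^{-\alpha t}\,dt$, which is strictly convex in $\alpha$. The optimal ratio $\rho^*$ is its chord from $\alpha=0$ to $\alpha=1$. So $\rho^*$ is strictly larger for $0<\alpha<1$.
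2. The formula extends the three known boundary values $1-e^{-\gamma}$, $1-\alpha/e$ and $\gamma$.
3. With $\alpha=\kappa_f$ and $\gamma=1-\kappa^g$, it improves the cardinality guarantee of [1]. We do not claim tightness for BP functions themselves. With separate oracles, replacing $g(X)$ by $\sum_{v\in X}g(v)$ and applying [17] gives $\min\{1-\kappa_f/e,\,1-\kappa^g\}-\epsilon$.

## 4 Hardness

Every typed instance with a small leak yields an exponential lower bound.

**Theorem 4.1.** *Let $\mathcal F$ be convex and $\eta>0$. Let $I$ be a typed instance with function in $\mathcal F$ and leak at most $\eta$. There is $a>0$ such that the following hold for infinitely many $N$, for randomized algorithms making at most $2^{aN}$ queries on $N$ elements, under the same kind of constraint as $I$.*

1. *If $\mathcal F$ is stable with constant $c$, no such algorithm has ratio better than $\operatorname{val}(I)+32\eta/c+o(1)$ on $\mathcal F$.*
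2. *Without stability, no such algorithm has ratio better than $\operatorname{val}(I)+16\eta+o(1)$ on functions $h_0+u$. Here $h_0\in\mathcal F$, and the gains of $u$ lie between $0$ and $(32\eta+o(1))\,\mathrm{OPT}/K$, where $K$ is the rank.*

*Proof.* See Appendix E. ∎

**Corollary 4.2 (The approximation threshold).** *Let $\mathcal F$ be convex and stable with constant $c$. Fix either kind of constraint and any $\epsilon>0$.*

1. *Ratio $\rho(\mathcal F)-\epsilon$ is achievable with polynomially many queries.*
2. *Ratio $\rho(\mathcal F)+\epsilon$ requires $2^{\Omega(n)}$ queries for infinitely many $n$.*
3. *For every $\eta>0$, $\rho_\eta(\mathcal F)\ge\rho(\mathcal F)-32\eta/c$. So whenever Theorem 3.5 applies, SplitMerge is within $6\epsilon+32\eta/c$ of the best ratio of any algorithm making $2^{o(n)}$ queries.*

*Proof.* Part 1 is Theorem 3.4 with small enough parameters, together with exhaustive search for $k<k_0$. For part 2, apply Theorem 4.1 with $\eta=c\epsilon/128$ to an instance of value below $\rho+\epsilon/4$. For part 3, Theorem 4.1 bounds the ratio of polynomial-query algorithms by $\rho_\eta+32\eta/c$, while part 1 makes it arbitrarily close to $\rho$. ∎

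## A Proof of Lemma 3.2

The first step is a subsampling argument of the kind used in [3]. Fix $A\subseteq V$. Let $A_t$ keep each element of $A$ independently with probability $t$, and put $\phi(t)=\mathbb E\,h(A_t)$. Then

$$(1-t)\phi'(t)=\mathbb E\sum_{v\in A\setminus A_t}h(v|A_t)\ge\gamma\,(h(A)-\phi(t)).$$

Hence $(h(A)-\phi(t))/(1-t)^\gamma$ is nonincreasing, and $\phi(t)\ge(1-(1-t)^\gamma)h(A)$. Taking $t=1-\epsilon^{1/\gamma}$ and averaging over $A=R_s$ gives $\mathbb E\,h(R)\ge(1-\epsilon)H(s)$.

Next, $h(R)\le|R|\,\mathrm{OPT}/\gamma$. By a Chernoff bound,

$$\mathbb E\big[|R|\,\mathbf 1_{|R|>k}\big]=\sum_v\Pr[v\in R]\,\Pr\big[|R\setminus v|\ge k\big]\le k\,e^{-\epsilon^{2/\gamma}k/2}.$$

This is at most $\epsilon\gamma$ for all $k\ge k_0(\epsilon,\gamma)$. So discarding oversized sets loses at most $\epsilon\,\mathrm{OPT}$. The last claim follows from $h(S)\le\mathrm{OPT}$. ∎

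## B Proof of Lemma 3.3

Suppose no certificate exists at $x$. We construct a typed instance with leak at most $\eta$ and value below $\rho_\eta$, which is a contradiction.

**Minimax.** Each pair $(h,O)$ in (1) defines a closed subset of the compact set of pairs $(p,q)$. These subsets have empty intersection, so finitely many of them do. Von Neumann's minimax theorem gives a distribution on finitely many pairs $(h,O)$ such that, with $\bar h=\mathbb E\,h$,

$$\max_{S\in\mathcal C}\bar h(S)+\Lambda\Delta<r\,\mathbb E\,h(O),\qquad \Delta=\max_{i,T}\big|\mathbb E[h(T)(y_i(O)-x_i)]\big|.\tag{2}$$

The inequality is strict, so we may take the probabilities rational.

By (2), $\Delta<1/\Lambda$. Since $h(V)=1$, the choice $T=V$ gives $|\mathbb E\,y_i-x_i|\le\Delta$. Therefore

$$|\operatorname{Cov}(h(T),y_i)|\le2\Delta\quad\text{for all }i,T.$$

**Making every label likely.** Modify the distribution as follows. With probability $\epsilon$, replace $O$ by an independent uniform choice among the $n+1$ sets of size at most one. Write $\mathbb E'$ for the new expectation.

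The law of $h$ is unchanged, and the covariances are multiplied by $1-\epsilon$. Each event $y_i=1$ now has probability at least $\epsilon/(2n)$. Thus

$$\big|\mathbb E'[h(T)\mid y_i=1]-\bar h(T)\big|\le\frac{4n\Delta}\epsilon,\qquad \mathbb E'h(O)\ge(1-\epsilon)\,\mathbb E\,h(O)\ge\frac\gamma{2n}.\tag{3}$$

**The typed instance.** Write the new distribution as the uniform distribution on a list $(h_1,O_1),\dots,(h_A,O_A)$. Place these pairs on disjoint copies of $V$. Let $h^*=\sum_th_t$ and $O^*=\bigcup_tO_t$. By convexity $h^*\in\mathcal F$, and $h^*(O^*)=A\,\mathbb E'h(O)$.

Use the cardinality bound $Ak$, or the partition constraint formed by all copied blocks. In either case the rank is $Ak$ and $O^*$ is feasible. The type of a copied block is the block of $V$ that it copies.

A profile $\nu$ induces the same random set $R_\nu\subseteq V$ on every copy. Take $R_\nu$ independent of $(h,O)$. Then

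$$a_{B,z}(T,\nu)=\mathbb E'\big[h(T\,|\,R_\nu\setminus B)\ \big|\ O\cap B=z\big].$$

By (3), this is within $8n\Delta/\epsilon$ of $\mathbb E\,\bar h(T|R_\nu\setminus B)$, which does not depend on $z$. So the leak is at most

$$\frac{k}{\mathbb E'h(O)}\cdot\frac{16n\Delta}{\epsilon}\le\frac{32n^3}{\gamma\epsilon\Lambda}=\eta.$$

The value is the maximum of $\mathbb E\,\bar h(R_\nu)/\mathbb E'h(O)$ over feasible profiles. Every feasible profile satisfies

$$(1-2\epsilon)\,\mathbb E\,\bar h(R_\nu)\le\max_{S\in\mathcal C}\bar h(S).$$

This is immediate for a partition constraint. For a cardinality constraint it is Lemma 3.2 applied to $\bar h\in\mathcal F$. By (2) and (3), the value is less than $r/((1-2\epsilon)(1-\epsilon))\le\rho_\eta$. ∎

## C Proof of Theorem 3.5

We may assume $k\ge\max\{1/\delta,\,2k_0(\epsilon,\beta)\}$. Then $k_1\le2\delta k\le k/2$.

**Bounded gains.** Some greedy step gains at most $\mathrm{OPT}/k_1$, and at that step no remaining element has a larger gain. By the DR ratio, all gains of $h'$ lie in $[0,M]$, where

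$$M=\frac{\mathrm{OPT}}{\beta\delta k}.$$

Rounding a vector down to the grid therefore changes $H'$, and each $\partial_vH'$, by at most $\xi M/8$.

Each partition has $n^{O(m)}$ moves, so the search visits $n^{O(m^3)}$ partitions. By Hoeffding's inequality and a union bound, $O(m^3\log n)$ samples per estimate make all estimates accurate to $\xi M/8$, with probability at least $1-\epsilon$. Assume this event. Since $m=O(\log(2n/k))$, the running time is as claimed.

**A target set.** Order an optimal set $X^*$ of size $k$. Let $Y$ consist of the $2k_1$ elements with the smallest gains relative to their predecessors. These gains sum to at most $4\delta\,\mathrm{OPT}$.

When $Y$ is added back to $X^*\setminus Y$ in order, each element joins a superset of its predecessors. So $h(Y|X^*\setminus Y)\le4\delta\,\mathrm{OPT}/\beta=\epsilon\,\mathrm{OPT}$. The set $O=X^*\setminus(Y\cup G)$ therefore satisfies

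$$|O|\le k-2k_1,\qquad h(G)+h'(O)\ge(1-\epsilon)\,\mathrm{OPT}.\tag{4}$$

For a part $U\subseteq V'$, put

$$\mu(U)=|U\cap O|+\frac kn|U|,\qquad b(U)=\frac{|U\cap O|\,|U\setminus O|}{|U|}.$$

The masses $\mu(U)$ of the parts sum to at most $2k$. Call $U$ *mixed* if $b(U)>\theta(\mu(U)+k/m)$.

**Lemma C.1 (Regularity).** *The search reaches a partition with the following property. For every mixed part $U$ and every $s\in[0,1]^{V'}$ that is constant on parts, the averages of $\partial_vH'(s)$ over $U\cap O$ and over $U\setminus O$ differ by at most $\xi M$.*

*Proof.* Define

$$\lambda(U)=\ln\frac{n\,\mu(U)}{k\,|U|}\in[0,\Gamma],\qquad \Psi=\sum_U\mu(U)\lambda(U)\in[0,2k\Gamma].$$

We show that whenever the property fails, some move increases $\Psi$ by at least $2k\Gamma/m^2$. There can be at most $m^2$ such moves in sequence, which proves the lemma.

*Splitting.* Suppose the property fails for $U$ and $s$. Round $s$ down to the grid. The two averages of the estimates there differ by more than $\xi M/2$. The estimates lie in $[0,M]$, so integrating over thresholds gives a threshold set $A\subseteq U$ with

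$$\left|\frac{|A\cap O|}{|U\cap O|}-\frac{|A\setminus O|}{|U\setminus O|}\right|>\frac\xi2 .$$

A direct calculation gives

$$\frac{\mu(A)}{\mu(U)}-\frac{|A|}{|U|}=\frac{b(U)}{\mu(U)}\left(\frac{|A\cap O|}{|U\cap O|}-\frac{|A\setminus O|}{|U\setminus O|}\right).$$

Splitting $U$ into $A$ and $U\setminus A$ increases $\Psi$ by $\mu(U)$ times the relative entropy of $\mathrm{Ber}(\mu(A)/\mu(U))$ with respect to $\mathrm{Ber}(|A|/|U|)$. By Pinsker's inequality, and because $U$ is mixed, the increase is at least

$$\frac{\xi^2\,b(U)^2}{2\mu(U)}\ge\frac{\xi^2\theta^2(\mu(U)+k/m)^2}{2\mu(U)}\ge\frac{2\xi^2\theta^2k}{m}\ge\frac{4k\Gamma}{m^2}.$$

*Merging.* If there are now $m+1$ parts, sort them as $U_0,\dots,U_m$ by increasing $\lambda$. The value of $\lambda$ on $U_{i-1}\cup U_i$ is at least $\lambda(U_{i-1})$. So merging these two parts decreases $\Psi$ by at most

$$c_i=\mu(U_i)\big(\lambda(U_i)-\lambda(U_{i-1})\big).$$

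By Cauchy–Schwarz, $\sum_{i=1}^m\sqrt{c_i}\le\sqrt{2k\Gamma}$. Hence some $c_i\le2k\Gamma/m^2$, and we merge that pair. ∎

**Completing the proof.** Fix the partition of Lemma C.1. In each part $U$ that is not mixed, change $O$ so that it contains all of $U$ or none of it, whichever needs fewer changes. This alters at most $2b(U)$ elements of $U$, and so at most $6\theta k$ elements in total.

Call the result $O^\circ$. We have $6\theta k\le k_1$ and $6\theta kM=\epsilon\,\mathrm{OPT}$. So (4) gives

$$|O^\circ|\le k-k_1,\qquad h(G)+h'(O^\circ)\ge(1-2\epsilon)\,\mathrm{OPT}.$$

If $h'(O^\circ)<\epsilon\,\mathrm{OPT}$, then $h(G)\ge(1-3\epsilon)\,\mathrm{OPT}$, which suffices.

Otherwise, consider the typed instance with function $h'\in\mathcal F$, bound $k-k_1$, set $O^\circ$, and the parts as types. Only mixed parts contain both labels, and $O^\circ$ agrees with $O$ on them. The leak is therefore at most $k\xi M/(\epsilon\,\mathrm{OPT})=\eta$.

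By the definition of $\rho_\eta$, some feasible profile $s$ has $H'(s)\ge\rho_\eta\,h'(O^\circ)$. Rounding it down to the grid loses at most $\xi M/8\le\epsilon\,\mathrm{OPT}$. By Lemma 3.2, the corresponding candidate has expected value at least

$$h(G)+(1-\epsilon)\big(\rho_\eta h'(O^\circ)-\epsilon\,\mathrm{OPT}\big)-\epsilon\,\mathrm{OPT}\ge(\rho_\eta-5\epsilon)\,\mathrm{OPT}.$$

The failure probability of the estimates costs at most another $\epsilon\,\mathrm{OPT}$. ∎

## D Proof of Theorem 3.6

**Algorithm.** Let $\ell(S)=(1-\alpha)\sum_{v\in S}h(v)$ and $f=h-\ell$. The curvature bound makes $f$ monotone. Let $F$ be its multilinear extension, and let $O$ be optimal.

Substituting $h=f+\ell$ in the definition of the submodularity ratio gives, for every $R$,

$$\sum_{v\in O\setminus R}f(v|R)\ge\gamma\big(f(O)-f(R)\big)-(1-\gamma)\ell(O)=\gamma h(O)-\ell(O)-\gamma f(R).$$

Taking expectations and using $\partial_vF\ge0$, we get

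$$\sum_{v\in O}\partial_vF(x)\ge\gamma h(O)-\ell(O)-\gamma F(x).$$

Start at $x(0)=0$. For $t\in[0,1]$, increase at unit speed the $k$ coordinates with the largest values of $e^{\gamma(t-1)}\partial_vF(x)+\ell(v)$. Comparing this choice with $O$ gives

$$\frac d{dt}\Big(e^{\gamma(t-1)}F(x)+\sum_v\ell(v)x_v\Big)\ge e^{\gamma(t-1)}\big(\gamma h(O)-\ell(O)\big)+\ell(O).$$

Integrate, and use $\ell(O)\ge(1-\alpha)\gamma\,h(O)$:

$$H(x(1))\ge(1-e^{-\gamma})h(O)+\Big(1-\frac{1-e^{-\gamma}}\gamma\Big)\ell(O)\ge\rho^*\,h(O).$$

Since $0\le f\le n\,\mathrm{OPT}/\gamma$, all first and second partial derivatives of $F$ are $O(n\,\mathrm{OPT}/\gamma)$. So polynomially many time steps and samples implement this process with expected loss at most $\epsilon\,\mathrm{OPT}$. Lemma 3.2 then rounds $x(1)$. After rescaling $\epsilon$, the ratio is $\rho^*-\epsilon$. By part 2 of Corollary 4.2, both classes have gap at least $\rho^*$.

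**A typed instance.** The instance combines a supermodular term in the style of [1] with a saturating term in the style of [10, 14]. Let $n=k^2$, with $\epsilon k$ an integer. Fix $O$ of size $k$, and use a single type. For a set $S$, put

$$t=|S\setminus O|+\min\{|S\cap O|,\epsilon k\},\qquad y=(|S\cap O|-\epsilon k)^+,\qquad \pi=(1-\gamma/k)^t,$$

and define

$$h(S)=(1-\alpha)\,\frac{\gamma t+(1-\gamma)(t-k)^++y}{k}+\alpha\Big[1-\pi\Big(1-\frac yk\Big)\Big].$$

Every gain has the form $((1-\alpha)p+\alpha q)/k$, in one of two cases.

- If $v\notin O$ or $|S\cap O|<\epsilon k$, then adding $v$ increases $t$. Here $q=\gamma\pi(1-y/k)$. Also $p=\gamma$ for $t<k$, and $p=1$ for $t\ge k$.
- Otherwise adding $v$ increases $y$. Here $q=\pi$ and $p=1$.

Fix $v$ and let $S$ grow. Then $p$ is nondecreasing within $[\gamma,1]$, and always $0\le q\le p$. The term $q$ is nonincreasing within each case. An element can pass from the first case to the second, but it has $y=0$ until it does, so $q$ grows by a factor of at most $1/\gamma$. Hence the DR ratio is at least $\gamma$.

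A later gain is at least $(1-\alpha)p/k$, where $p$ is the earlier value, and the earlier gain is at most $p/k$. Hence the generalized curvature is at most $\alpha$.

Let $k\to\infty$ with $\epsilon$ fixed. We have $h(O)\ge1-\epsilon$. The best feasible profile samples at rate $1/k$, giving $\mathbb E|R\cap O|=1$ and $\mathbb E\big||R|-k\big|\le\sqrt k$. All gains are at most $1/k$. So $\mathbb E\,h(R)$ is within $o(1)$ of the value at $(t,y)=(k,0)$, which tends to $\rho^*$. The instance has value at most $(\rho^*+o(1))/(1-\epsilon)$.

For the leak, consider any sampling rate $s$. The following bounds are uniform in $s$.

- If $s\le\epsilon/2$, then $|R\cap O|<\epsilon k$ with probability $1-o(1)$. On this event, every gain $h(v|R\setminus v)$ is the same function of $|R\setminus v|$. The law of $|R\setminus v|$ does not depend on $v$.
- If $s>\epsilon/2$, then $t\ge\epsilon k^2/4$ with probability $1-o(1)$. On this event $p=1$ and $q=o(1)$ for every element.

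So the leak is $o(1)$. Both classes have gap at most $\rho^*/(1-\epsilon)$, and $\epsilon$ is arbitrary. ∎

## E Proof of Theorem 4.1

Let $I$ have function $h$, set $O$ and rank $k$, and put $\lambda=\eta\,h(O)/k$. Let $r_{j,z}$ be the number of blocks of type $j$ and label $z$, and let $r_j=\sum_zr_{j,z}$. Only labels that occur are considered. Define

$$a_j=\sum_z\frac{r_{j,z}}{r_j}\,a_{j,z},\qquad\text{so that}\qquad|a_{j,z}-a_j|\le\lambda .$$

Constants in $O(\cdot)$ depend only on $I$.

**The large instance.** Let $L$ be large. The new ground set consists of $Lr_j$ copies of $P_j$ for each type $j$. We call these copies *cells*. There are $N=Ln$ elements. The constraint is the cardinality bound $Lk$, or the partition into cells. Its rank is $K=Lk$.

Choose a hidden labeling uniformly among those that give label $z$ to exactly $Lr_{j,z}$ cells of type $j$. The union $O'$ of the labels is feasible.

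For a set $S$, let $\nu_{j,z}$ be the empirical distribution of the trace of $S$ on the cells of type $j$ and label $z$. Let $\nu_j$ be the same distribution over all cells of type $j$. The profile $\nu=(\nu_j)$ does not depend on the labeling, and it is feasible whenever $S$ is. Put

$$d(S)=\sum_{j,z}r_{j,z}\,\|\nu_{j,z}-\nu_j\|_1 .$$

Adding one element changes $d$ by at most $4/L$.

Let each block of $I$ independently pick a uniform cell of its own type and label, and copy the trace of $S$ on that cell. Let $\Phi(S)$ be the expected value of $h$ on the resulting subset of $V$. Also define

$$\bar\Phi(S)=\mathbb E\,h(R_\nu),\qquad D=\Phi-\bar\Phi .$$

**First, $\Phi$ is nearly in $\mathcal F$.** Write $\Phi=h_0+u_0$, where $h_0$ is the contribution of the outcomes in which the picked cells are distinct. Then $h_0$ is a nonnegative combination of embedded copies of $h$. So $h_0\in\mathcal F$, and

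$$h_0(O')=(1-O(1/L))\,h(O).$$

The probability that a given cell is picked and that some two blocks collide is $O(L^{-2})$. Hence all gains of $u_0$ are $O(L^{-2})$.

**Second, $D$ is nearly flat where $d$ is small.** We claim that, for $d=d(S)\le1$,

$$|D(S)|\le\lambda d+O(d^2),\qquad |D(v|S)|\le\frac{2\lambda+O(d+1/L)}L.\tag{5}$$

The expectation of $h$ is multilinear in the laws of the individual blocks. Write the law of each block as $\nu_j+(\nu_{j,z}-\nu_j)$ and expand. The constant term is $\bar\Phi(S)$. The terms of degree at least two total at most $h(V)(e^d-1-d)=O(d^2)$ in absolute value.

Each $\nu_{j,z}-\nu_j$ has total mass zero, so the linear terms equal

$$\sum_{j,z}r_{j,z}\sum_T(\nu_{j,z}-\nu_j)(T)\,a_{j,z}(T,\nu).$$

Since $\sum_zr_{j,z}(\nu_{j,z}-\nu_j)=0$, we may replace $a_{j,z}$ here by $a_{j,z}-a_j$. The sum is then at most $\lambda d$ in absolute value. This proves the first bound.

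For the second, let $v$ lie in a cell of type $j$ and label $z$, on which $S$ has trace $T$. Adding $v$ moves mass $1/(Lr_{j,z})$ of $\nu_{j,z}$ from $T$ to $T+v$. It moves mass $1/(Lr_j)$ of $\nu_j$ in the same way. The product law defining $\Phi(S)$ is within total variation distance $d$ of the law of $R_\nu$. Expanding again gives

$$L\,\Phi(v|S)=a_{j,z}(T+v,\nu)-a_{j,z}(T,\nu)+O(d+1/L),$$

$$L\,\bar\Phi(v|S)=a_j(T+v,\nu)-a_j(T,\nu)+O(1/L).$$

Subtracting proves (5).

**Third, we remove the dependence on the labeling there.** Fix $\tau\in(0,1/3)$. Let $\chi(S)$ equal $1$ for $d(S)\le\tau$, equal $0$ for $d(S)\ge2\tau$, and be linear in $d(S)$ in between. Take $L\ge4/\tau$.

If $d(S)>3\tau$, then $\chi D$ vanishes at both $S$ and $S+v$. Otherwise, by (5),

$$|(\chi D)(v|S)|\le|D(v|S)|+\frac4{\tau L}|D(S)|\le\frac{14\lambda+O(\tau+1/L)}L.$$

Choose $\tau$ small and then $L$ large, so that all gains of $u_0-\chi D$ are at most $\zeta=16\lambda/L$ in absolute value. For $w\ge\zeta$, define

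$$\tilde h(S)=\Phi(S)-\chi(S)D(S)+w|S|=h_0(S)+u(S).$$

Then $u(\emptyset)=0$, and all gains of $u$ lie in $[w-\zeta,w+\zeta]$. In particular $u\ge0$, so

$$\mathrm{OPT}\ge\tilde h(O')\ge(1-O(1/L))\,h(O).$$

For part 1, take $w=2\zeta/c$. Then $(w-\zeta)/(w+\zeta)\ge1-c$, so $u\in\mathcal F$ by stability and scaling. Hence $\tilde h\in\mathcal F$. Here $wK=32\eta\,h(O)/c$.

For part 2, take $w=\zeta$. Then the gains of $u$ lie in $[0,\,32\eta\,h(O)/K]$, and $wK=16\eta\,h(O)$.

**Finally, the labeling cannot be found.** Whenever $d(S)\le\tau$,

$$\tilde h(S)=\bar\Phi(S)+w|S|.$$

The right-hand side does not depend on the labeling. On feasible sets it is at most $\operatorname{val}(I)\,h(O)+wK$.

For a fixed $S$, each $\nu_{j,z}(T)$ is the mean of $Lr_{j,z}$ samples drawn without replacement from a 0/1 population of mean $\nu_j(T)$. Hoeffding's inequality gives $\Pr[d(S)>\tau]\le e^{-\Omega(L)}$, uniformly in $S$.

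Fix the algorithm's random bits and run it on $S\mapsto\bar\Phi(S)+w|S|$. Its queries and output are then independent of the labeling. If $a$ is small enough, a union bound shows that they all satisfy $d\le\tau$ with probability $1-o(1)$. In that event the run on $\tilde h$ is identical, and its output has value at most $\operatorname{val}(I)\,h(O)+wK$.

All labelings give isomorphic instances, so they share the same OPT. Averaging over the random bits and the labeling, there is a labeling on which the expected ratio is at most

$$\operatorname{val}(I)+\frac{wK}{h(O)}+o(1).$$

The two choices of $w$ give the two parts of the theorem. ∎
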